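\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\image}{im}

\title[Two-local $S^1$-equivariant Spin bordism]{Two-local $S^1$-equivariant Spin bordism\\ and invariant metrics of positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ be a closed Spin manifold of dimension at least six with an effective circle action of even type and simply connected maximal stratum. Wiemeler showed that, if the $\hat A$-genus of the orbit space vanishes, then for some $k$ the equivariant connected sum of $2^k$ copies of $M$ has an invariant metric of positive scalar curvature.

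We prove that one can always take $k=1$. This is best possible. The proof rests on a study of $S^1$-equivariant Spin$^c$-bordism at the prime two.
\end{abstract}

\maketitle

\section{Introduction}

By work of Gromov--Lawson \cite{GL} and Stolz \cite{Stolz}, the $\alpha$-invariant of Spin manifolds is the only obstruction to positive scalar curvature (psc) on simply connected closed manifolds of dimension at least five. The search for an $S^1$-equivariant version began with B\'erard Bergery \cite{BB}, who showed that a free $S^1$-manifold has an invariant psc-metric exactly when its orbit space has a psc-metric. Lott \cite{Lott} found an index obstruction for semi-free actions, Hanke \cite{Hanke} proved an equivariant bordism principle, and Wiemeler obtained existence results, first for semi-free actions \cite{W16} and then for general ones \cite{W20}.

We are concerned with the case in which there is an index obstruction. This is the case of actions of \emph{even type}, that is, actions which lift to a Spin structure. Write $M_{\max}$ for the union of the principal orbits of $M$, and $\hat A_{S^1}(M)$ for the $\hat A$-genus of the orbit space defined in \cite[Section 7]{W20}. Connected sums are taken along principal orbits. To our knowledge, the strongest existence result in this case is the following.

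\begin{theorem}[{\cite[Theorem 1.6]{W20}}]\label{thm:W}
Let $M$ be a closed connected Spin manifold of dimension $n\geq 6$ with an effective $S^1$-action of even type and $\pi_1(M_{\max})=0$. Then $\hat A_{S^1}(M)=0$ if and only if, for some $k$, the connected sum of $2^k$ copies of $M$ has an invariant psc-metric.
\end{theorem}

Its proof inverts two in the bordism groups and provides no bound on $k$. We determine the optimal bound.

\begin{theorem}\label{thm:main}
For $M$ as in Theorem~\ref{thm:W}, the following are equivalent:
\begin{enumerate}
\item $\hat A_{S^1}(M)=0$.
\item The connected sum of two copies of $M$ has an invariant psc-metric.
\end{enumerate}
In particular, (2) always holds if $n\not\equiv 1 \bmod 4$. In every dimension $n\geq 10$ with $n\equiv 2,3\bmod 8$ there is an $M$ which satisfies (1) and has no invariant psc-metric itself.
\end{theorem}

No assumption is made on the isotropy groups or on the normal bundles of the singular strata. The examples in the last statement are detected by a $KO$-valued refinement $\alpha_{S^1}$ of $\hat A_{S^1}$. We do not decide whether $\alpha_{S^1}(M)=0$ implies that $M$ itself has an invariant psc-metric.

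The proof has two parts. The first is a two-local counterpart of the generation theorem \cite[Theorem 1.1]{W20}, in which only one factor of two is lost. Let $\Omega_*^{\ev}$ be the bordism group of Spin manifolds with effective circle actions of even type.

\begin{theorem}\label{thm:gen}
For every $x\in\Omega^{\ev}_*$ there is an odd integer $q$ such that $2qx$ is represented by a union of manifolds of the following kinds:
\begin{enumerate}
\item Semi-free $S^1$-manifolds.
\item Fiber bundles with compact structure group and fiberwise action. Here the fiber is a sphere, a complex projective bundle over a complex projective space, $\R P^{4j-1}$, or an $\R P^{4j-1}$-bundle over $S^2$.
\end{enumerate}
The manifolds of the second kind have invariant psc-metrics.
\end{theorem}

The second part deals with semi-free actions. Removing a neighborhood of the fixed point set from the orbit space leaves a boundary which consists of $\C P^{2j-1}$-bundles. Theorem~\ref{thm:sf} provides the psc null-bordisms of these bundles which we need.

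The idea common to both parts is to factor multiplication by two through a Spin$^c$-version of $\Omega^{\ev}_*$. There the splitting principle is available. Moreover, the map back to $\Omega_*^{\ev}$ begins with multiplication by $[\C P^1]$, and we show that this annihilates all the classes for which we have no psc-representatives.

Several of our tools are borrowed. The induction over isotropy groups follows Kosniowski--Yahia \cite{KY} and \cite{W20}, and Construction~\ref{con:CP} is a variant of \cite[Construction 3.3]{W20}. The operation $\partial$ below is modeled on the one of Conner and Floyd \cite{CF}. The Gysin sequence argument in Section~\ref{sec:G} is the one used by Holla and Nitsure \cite{HN} for $GO(2k)$. For the odd-primary part of Theorem~\ref{thm:main} we rely on Theorem~\ref{thm:W}.

Section~\ref{sec:c} sets up the Spin$^c$-theory. Section~\ref{sec:G} contains the computation needed for isotropy groups of even order. Theorem~\ref{thm:gen} is proved in Section~\ref{sec:red}, semi-free actions are treated in Section~\ref{sec:sf}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:psc}.

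\section{Equivariant Spin$^c$-bordism}\label{sec:c}

Circle actions are assumed to be effective on each component, and metrics to be products near the boundary. Up to the end of Section~\ref{sec:sf}, all bordism groups are localized at two.

\begin{definition}
A \emph{$c$-structure} on an $S^1$-manifold $M$ consists of a complex line bundle $K$, pulled back from $M/S^1$, and a Spin structure on $TM\oplus K$ to which the action lifts.
\end{definition}

This is an invariant Spin$^c$-structure with determinant $K$. The resulting bordism group $\Omega^c_*$ is a module over $\Lambda_*=\Omega_*^{\mathrm{Spin}^c}$. Taking $K$ trivial defines $\iota:\Omega_*^{\ev}\to\Omega^c_*$.

The bundle $K$ is induced by an invariant map to some $\C P^N$. The preimage of a generic hyperplane is an invariant submanifold with normal bundle $K$, hence a Spin manifold with an action of even type. This defines an $\Omega_*^{\mathrm{Spin}}$-linear map $\partial:\Omega^c_*\to\Omega^{\ev}_{*-2}$. We put
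\[v=[\C P^1]\in\Lambda_2,\qquad \rho(x)=\partial(vx).\]
Since $\partial v$ consists of two points, we have
\begin{equation}\label{eq:two}
\rho\iota(x)=2x.
\end{equation}
We use the same symbols for the corresponding operations on $\Lambda_*$ and on bordism groups of vector bundles.

We need the splitting of Anderson--Brown--Peterson and Stong \cite{ABP}, \cite[Chapter XI]{Stong}. It says that $M\mathrm{Spin}^c$ is two-locally a wedge of spectra $\Sigma^{4|J|}ku$, one for each partition $J$, and of suspensions of $H\F_2$. The maps to the summands are given by the $K$-theoretic Pontryagin classes $\pi^J$ and by Stiefel--Whitney classes. We use it in three ways.

\begin{itemize}
\item[(S1)] A class in $\Lambda_*$ is determined by its rational characteristic numbers and its Stiefel--Whitney numbers. In particular, $v$ annihilates the torsion of $\Lambda_*$.
\item[(S2)] There is a ring isomorphism
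\[\bar\Lambda:=\Lambda_*/\text{torsion}\cong\Z_{(2)}[v,q_1,q_2,\dots],\qquad \deg q_i=4i.\]
The coefficient of $q_{i_1}\cdots q_{i_l}$ is the Pontryagin number given by the monomial symmetric function of type $(i_1,\dots,i_l)$.
\item[(S3)] For spaces $X$ over $K(\Z_2,2)$, the twisted Spin$^c$-bordism spectrum of $X$ splits naturally into suspensions of the twisted $ku$-homology spectrum of $X$ and of $H\F_2\wedge X_+$.
\end{itemize}

The map in (S2) is the index of the Dirac operator twisted with the multiplicative class $\prod_j\bigl(1+\sum_iq_i(L_j+L_j^{-1}-2)^i\bigr)$ of the tangent bundle, made homogeneous by powers of $v$. It is bijective because the coefficients of this class span the same lattice as the $\pi^J$. Statement (S3) is the twisted splitting of Hebestreit and Joachim \cite[Section 5]{HJ}; see also \cite{DY}. They formulate it for Spin, and the argument for Spin$^c$ is the same: the classes which define the splitting live on $BSO$, so they give a map of parametrized spectra, and this map is an equivalence on each fiber.

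We shall often use the following standard step. If the normal bundle $\nu$ of a closed stratum of $M$ bounds a bundle $\nu'$ of the same type, compatibly with the $c$-structure, then $M$ is bordant to the manifold obtained by replacing $D(\nu)$ by $S(\nu')$. We call this \emph{removing the stratum}. It creates no new fixed points and no new isotropy groups.

\begin{definition}
A \emph{model} is a fiber bundle $W\to B$ with compact structure group $\Gamma$, together with a $c$-structure on $W$ whose line bundle is pulled back from $B$. Here $B$ is closed, $S^1$ acts fiberwise, and the fiber is a closed $S^1\times\Gamma$-manifold with an invariant psc-metric.
\end{definition}

If $W$ is a model, then so is $W\times\C P^1$. Moreover, $\partial[W]$ is represented by the restriction of $W$ to a submanifold of $B$. Shrinking the fibers gives this restriction an invariant psc-metric. The next lemma supplies the $c$-structures on our models.

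\begin{lemma}\label{lem:ext}
Let $(W,A)\to B$ be a bundle of pairs with fiberwise action and fiber $(Y,U)$. Assume that $Y$ is connected and oriented, that $U\subset Y$ is non-empty, open and connected, and that $H^1(Y;\F_2)\to H^1(U;\F_2)$ is injective. Let $K$ be pulled back from $B$. Then a $c$-structure on $A$ with line bundle $K$ extends over $W$, provided that the induced Spin structure on $U$ extends over $Y$.
\end{lemma}
\begin{proof}
We may take $B$ connected. Since $H^i(Y,U;\F_2)=0$ for $i\le1$, the orientation extends, and $H^2(W,A;\F_2)$ injects into $H^2(Y,U;\F_2)$. Thus the obstruction to extending the Spin structure vanishes. The action lifts because it does so over $A$.
\end{proof}

\section{Isotropy groups of even order}\label{sec:G}

The normal bundle of a stratum with isotropy group $\Z_m$, $m$ even, may have a summand on which the generator acts by $-1$. This summand need not be complex. It leads to the structure group
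\[G=(S^1\times SO(2k))/\{\pm1\}.\]
Let $k\geq2$, let $T\subset G$ be the standard maximal torus, and let $\mathcal W$ be the Weyl group. Fix $w\in H^2(BG;\F_2)$ which restricts to $w_2$ on $BSO(2k)$. For a space $X$ over $BG$, let $\Lambda_*(X)$ be its $w$-twisted Spin$^c$-bordism. The group $\mathcal W$ acts on $BT=EG/T$ over $BG$.

\begin{theorem}\label{thm:G}
The map from the coinvariants $\Lambda_*(BT)_{\mathcal W}$ to $\Lambda_*(BG)$ is injective. Every element of $\Lambda_*(BG)$ is the sum of an element of its image and an element annihilated by $v$.
\end{theorem}

Cohomology has coefficients in $\F_2$ in this section. Let $H=H^*(BSO(2k))=\F_2[w_2,\dots,w_{2k}]$. The \emph{level} of a monomial is its number of factors $w_i$ with $i$ odd. We write $H^{(j)}$ for the part of level $j$. The derivation
\[\delta=\sum_{i=2}^k w_{2i-1}\frac{\partial}{\partial w_{2i}}\]
raises the level by one and has square zero. Its homology is $\F_2[w_2,w_4^2,\dots,w_{2k}^2]$.

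Let $P\to BG$ be obtained from $BT$ by attaching, for each $\tau\in\mathcal W$, a cylinder $BT\times[0,1]$ along the identity and $\tau$. Then $H^{\mathrm{even}}(P)=H^*(BT)^{\mathcal W}$.

\begin{lemma}\label{lem:coh}
The map $H^*(BG)\to H^*(BT)^{\mathcal W}$ is onto. Its kernel $I$ restricts isomorphically to $\delta H\subset H$, and so is graded by level. The kernel of $H^*(BG)\to H^*(P)$ is $I^{(\geq2)}$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the Euler class of the circle bundle $\pi:BSO(2k)\to BG$. The circle action on $BSO(2k)$ pulls the universal bundle back to its tensor product with the M\"obius bundle. Therefore $\pi^*\pi_!=\delta$.

The class $w_2$ lies in $\image\pi^*$. So do the $w_{2i}^2$, which come from Chern classes of the standard representation of $G$ on $\C^{2k}$. Hence $\ker\pi_!=\image\pi^*=\ker\delta$, and $\pi^*$ maps $\image\pi_!=\ker\lambda$ isomorphically to $\delta H$. By induction on the degree,
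\[H^*(BG)=\ker\lambda+R,\]
where $R$ is generated by $\lambda$ and lifts of $w_2,w_4^2,\dots,w_{2k}^2$.

We have $H^*(BT)=\F_2[\lambda,x_1,\dots,x_k]$. The group $\mathcal W$ is generated by the permutations of the $x_i$ and the maps $\tau_{pq}$ which add $\lambda$ to $x_p$ and $x_q$. Let $c_i$ be the elementary symmetric functions of the $x_i$. Modulo $\lambda$, the above lifts restrict to $c_1,c_2^2,\dots,c_k^2$. So $R$ injects into $H^*(BT)$, and $I=\ker\lambda$.

Write $\partial_p=\partial/\partial x_p$. The forms $dc_1,\dots,dc_k$ are independent over $\F_2(x_1,\dots,x_k)$, and a one-form with equal components is a multiple of $dc_1$. Thus
\begin{equation}\label{eq:jac}
\sum_{j\geq2}f_j\,(\partial_p+\partial_q)c_j=0\ \text{ for all }p,q\quad\Longrightarrow\quad f_2=\dots=f_k=0.
\end{equation}
Let $f=g(x)+\lambda g'(x)+\cdots$ be invariant. Then $g$ is symmetric, and the coefficient of $\lambda$ in $\tau_{pq}f=f$ gives $(\partial_p+\partial_q)g=0$. By \eqref{eq:jac}, $g\in\F_2[c_1,c_2^2,\dots,c_k^2]$. Subtracting an element of $R$ and dividing by $\lambda$, we get surjectivity by induction.

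Let $P'\to P$ and $BT'\to BT$ be the pullbacks of $\pi$. We have $I^{(j+1)}=\pi_!H^{(j)}$. The odd Stiefel--Whitney classes vanish on $BT'$, and $P'/BT'$ is a suspension. So $H^{(\geq2)}$ vanishes on $P'$, and $I^{(\geq3)}$ vanishes on $P$. The same holds for $I^{(2)}$, which lies in even degrees.

Finally, an element of $I^{(1)}$ restricts to some $\sum_{j\geq2}f_jw_{2j-1}$ with $f_j\in H^{(0)}$. On the mapping torus of $\tau_{pq}$ in $P'$, the universal bundle is a sum of plane bundles. Two of them have first Stiefel--Whitney class the generator $a$ of $H^1(S^1)$, and the others are oriented. Hence $w_{2j}=c_j$ and $w_{2j-1}=a(\partial_p+\partial_q)c_j$ there. By \eqref{eq:jac}, $I^{(1)}$ injects into $H^*(P)$.
\end{proof}

Let $k(X)$ be the $w$-twisted $ku$-homology spectrum of $X$. By \cite{DY}, the Adams spectral sequence of this $ku$-module has $E_2$-term $\Ext_{\mathcal E}(H^*(X),\F_2)$. Here $\mathcal E$ is the exterior algebra on two generators, which act as $Q_0$ and $Q=Q_1+\mathrm{Sq}^1w$, and $Q_0,Q_1$ are the Milnor primitives.

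\begin{lemma}\label{lem:mar}
For $j=1,2$ there is a splitting $I^{(\geq j)}=F\oplus N$ of $\mathcal E$-modules such that $F$ is free, and $\Ext_{\mathcal E}(N,\F_2)$ has no $h_0$-torsion and lies in stems congruent to $j$ modulo two.
\end{lemma}
\begin{proof}
On $H$ we have $Q=Q_1+w_3$ and
\[Q_0w_i=(i+1)w_{i+1},\qquad Q_1w_i=w_3w_i+(i+1)w_{i+3}.\]
So $Q_0$ and $Q$ raise the level by one. They commute with $\delta=\pi^*\pi_!$.

We claim that both homologies of $H$ lie in level zero. This is clear for $Q_0$. For $Q$, consider the regular sequence of $Q_1$-cycles $u_i=Q_1w_{2i}$, $1\le i\le k-2$. Multiplication by $u_i$ is null-homotopic by means of $w_{2i}$, also after dividing by $u_1,\dots,u_{i-1}$. Hence the homology of $H$ injects into that of
\[H/(u_1,\dots,u_{k-2})=\F_2[w_2,w_4,\dots,w_{2k}][w_3].\]
Here a cycle of positive level has the form $w_3y$, and $Q(w_3y)=0$ says that $Qy=w_3y$. This proves the claim.

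Now consider $0\to\ker\delta\to H\to I\to0$, with either differential. The complexes $\ker\delta$ and $I$ agree in positive levels. So in each level $l\geq2$ the connecting map is an automorphism of the homology of $I$. It raises the cohomological degree, so this homology is zero. Thus both homologies of $I^{(\geq j)}$ lie in level $j$.

Since $\mathcal E$ is self-injective, we can split off a free summand $F$, compatibly with both gradings, so that $Q_0Q=0$ on the complement $N$. Then $N$ is a sum of modules $A_l\oplus B_{l+1}$, $l\geq j$, with generators $A_l$ in level $l$ and decomposables $B_{l+1}$ in level $l+1$. For $l>j$, both $Q_0$ and $Q$ map $A_l$ bijectively to $B_{l+1}$. They have different degrees, so these summands vanish. For $l=j$ both maps are onto.

By the Koszul resolution, $\Ext_{\mathcal E}(N,\F_2)$ is the homology of
\[h_0Q_0^*+v_1Q^*:\ B_{j+1}^*[h_0,v_1]\longrightarrow A_j^*[h_0,v_1].\]
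This map is injective modulo $h_0$. So it is injective and its cokernel has no $h_0$-torsion. As level and degree have the same parity, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Call a homotopy class \emph{elementary} if it comes from a wedge of suspensions of $H\F_2$. A map from $H\F_2$ to a connective spectrum of finite type is null if it vanishes in cohomology \cite{Margolis}. Multiplication by $v$ vanishes in cohomology. So $v$ annihilates the elementary classes in $\Lambda_*(BG)$.

By (S3), it now suffices to prove the theorem for $H\F_2$ and for $k$, with ``elementary'' in place of ``annihilated by $v$''. For $H\F_2$ all classes are elementary, and injectivity is dual to the surjectivity in Lemma~\ref{lem:coh}.

For $k$, let $X_1=BT$ and $X_2=P$. By Lemma~\ref{lem:coh} there are exact sequences
\[0\to C_j\to H^*(BG,X_j)\to I^{(\geq j)}\to0,\]
where $C_j$ lies in degrees congruent to $j$ modulo two. Take $F$ and $N$ from Lemma~\ref{lem:mar}. Since $F$ is injective, there is a retraction $H^*(BG)\to F$, and it is induced by a $ku$-module map $Z_j\to k(BG)$ from a wedge of suspensions of $H\F_2$. Let $Y_j$ be the cofiber of $Z_j\to k(BG,X_j)$. Its $\mathcal E$-module is an extension of $N$ by $C_j$. Hence its Adams spectral sequence collapses, and $\pi_*Y_j$ is torsion-free and lies in degrees congruent to $j$.

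The groups $\pi_{\mathrm{odd}}k(BG)$ are torsion. So $\pi_*k(BG)\to\pi_*Y_1$ is zero, and $\pi_*k(BG)$ is generated by the images of $\pi_*Z_1$ and $\pi_*k(BT)$.

Since $\pi_{\mathrm{odd}}Y_2=0$, the map $\pi_{\mathrm{odd}}k(BG)\to\pi_{\mathrm{odd}}k(BG,P)$ is onto. So $\pi_{\mathrm{even}}k(P)$ injects into $\pi_*k(BG)$. By the Mayer--Vietoris sequence, $\pi_{\mathrm{even}}k(P)$ is the group of coinvariants of $\pi_*k(BT)$.
\end{proof}

\section{Non-semi-free actions}\label{sec:red}

The goal of this section is the following result. The \emph{fixed point data} of an $S^1$-manifold is the bordism class of the normal bundle of its fixed point set. We give this bundle the complex structure for which all weights are positive.

\begin{theorem}\label{thm:red}
For every $x\in\Omega_*^c$ we have $vx=[W]+[S]$, where $W$ is a union of models with the fibers listed in Theorem~\ref{thm:gen}, and $S$ is semi-free with fixed point data divisible by $v$.
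\end{theorem}

Theorem~\ref{thm:gen} follows by applying $\partial$ and using \eqref{eq:two}.

Fix $m\geq2$, and write $\C_a$ for the representation of weight $a$. Let $\cL_m$ be the bordism group of normal bundles, with $c$-structure, of closed strata with isotropy group $\Z_m$. Call $b\in\{1,\dots,m-1\}^s$ \emph{admissible} if $\gcd(m,b_1,\dots,b_s)=1$ and $m+\sum b_i$ is even. For such $b$, let $D_b$ be the bordism group of fixed point data with a splitting $L\oplus\ell_1\oplus\dots\oplus\ell_s$ into line bundles of weights $m,b_1,\dots,b_s$. Passing to the normal bundle of $S(L)$ in the sphere bundle defines
\[\beta:\bigoplus_bD_b\to\cL_m.\]

Give $U_b=S(\C_m)\times\bigoplus\C_{b_i}$ the Spin structure which extends over $D(\C_m)\times\bigoplus\C_{b_i}$. The action lifts to it exactly when $m+\sum b_i$ is even. The substitution $(z,u_i)\mapsto(z,z\bar u_i)$ replaces $b_i$ by $m-b_i$ and interchanges the two Spin structures. Hence the slice type and Spin structure along any orbit of type $S^1/\Z_m$ are those of some $U_b$.

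The line bundles $L$ and $\ell_i$ can be recovered from the stratum $S(L)$ and its split normal bundle. So $D_b$ is also the bordism group of strata whose normal bundle is split into complex line bundles in such a way that the fibers over the orbit space are copies of $U_b$. The group $\mathcal W_s$ of signed permutations with an even number of sign changes therefore acts on the sum of the $D_b$ of length $s$, by reordering and conjugating these line bundles. The map $\beta$ is invariant.

\begin{lemma}\label{lem:ker}
\begin{enumerate}
\item The kernel of $\beta$ is spanned by the elements $y-\tau y$ with $\tau\in\mathcal W_s$.
\item The group $\cL_m$ is generated by $\image\beta$ and by sums of complex line bundles and an oriented bundle of rank $2k>0$ on which the generator of $\Z_m$ acts by $-1$.
\item Every element of $\cL_2$ is the sum of an element of $\image\beta$ and an element annihilated by $v$.
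\end{enumerate}
\end{lemma}
\begin{proof}
Choose $b$ in each $\mathcal W_s$-orbit. Let $k$ be the number of entries equal to $m/2$. For $0<a<m/2$, let $r_a$ be the number of entries equal to $a$ or $m-a$. The equivariant isometries of the vector bundle $U_b\to S(\C_m)$ form the group $(S^1\times O(2k)\times\prod U(r_a))/\Z_m$. A reflection in $O(2k)$ changes the Spin structure. So the subgroup preserving it is the identity component $G_b$. The map $(z,A,(u_a))\mapsto([z^{m/2},A],(z^au_a))$ identifies
\[G_b\cong G\times\prod U(r_a),\]
with $G$ as in Section~\ref{sec:G}. For $k=0$ the first coordinate is to be read as $z^m\in G=S^1$.

Let $w\in H^2(BG_b;\F_2)$ classify the double cover of $G_b$ which acts on the Spin structure of $U_b$. On a $U_b$-bundle, $c$-structures which induce this Spin structure on the fibers correspond to $w$-twisted Spin$^c$-structures on the base (compare \cite{Saihi}). Thus $\cL_m$ is the sum, over the orbits, of the twisted bordism groups of the $BG_b$. Under this identification $D_b$ is the group belonging to the maximal torus, and the stabilizer of $b$ in $\mathcal W_s$ is the Weyl group.

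The class $w$ restricts to $w_2$ on $BSO(2k)$. Its components in the $BU(r_a)$ are integral, so they can be removed by a Thom isomorphism. For the complex oriented theory $\Lambda_*$, the homology of $BU(r)$ is free and equals the coinvariants of the homology of $BU(1)^r$. By the K\"unneth theorem we obtain (2), and (1) and (3) reduce to the factor $G$. This factor is a torus for $k\le1$, and Theorem~\ref{thm:G} applies for $k\geq2$.
\end{proof}

We need two families of models. Tautological line bundles are denoted by $\gamma$.

\begin{constr}\label{con:CP}
Let $E=L\oplus E'\oplus E''\to B$ be fixed point data, split into line bundles. Assume that $L$ has weight $m$, that $E'$ has even rank and weights at most $m$, and that the weights of $E''$ are less than $m$. Let $e\in\{0,1\}$ be the parity of the rank of $E''$. Put
\[W=P\bigl(\gamma\oplus(L\otimes\gamma^{-e})\oplus E'\bigr)\longrightarrow P(\C\oplus E'')\longrightarrow B.\]
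The fiber of $W\to B$ is simply connected, and its second Stiefel--Whitney class is
\[(\operatorname{rank}E''+1)c_1(\gamma)+(1+e)c_1(\gamma)=0.\]
There is a fixed section with normal bundle $E$. By Lemma~\ref{lem:ext}, the given $c$-structure extends and makes $W$ a model.

Consider a point of $P(\C\oplus E'')$ outside $P(\C)$. If it is not fixed, its isotropy group has order less than $m$. If it is fixed, its weights have absolute value less than $m$, and the vector space which is projectivized over it has weights in $[1,m]$. Hence the finite isotropy groups of $W$ have order at most $m$, and the weight $m$ occurs only over $P(\C)$. There it occurs at exactly two fixed submanifolds. One is the section with normal bundle $E$. The other is the projectivization of the weight $m$ part of $E$, where $m$ has multiplicity one.
\end{constr}

\begin{constr}\label{con:RP}
Let $m>2$, and consider a generator of the second kind in Lemma~\ref{lem:ker}(2). Its slice is $\R^{2k}\oplus\C_{a_1}\oplus\dots\oplus\C_{a_t}$, and we may assume $0<a_i<m/2$. We have $t\geq1$ because the action is effective. Let $V=\R^{2k}\oplus\bigoplus_{i\geq2}\C_{a_i-m/2}$, with trivial action on $\R^{2k}$. Put
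\[
Y=\begin{cases}
\R P(\C_{m/2}\oplus\C_{a_1-m/2}\oplus V)&\text{if $k+t$ is odd,}\\
\R P\bigl((\C_{m/2}\otimes\gamma^{-2})\oplus V\bigr)\to P(\C\oplus\C_{a_1})&\text{if $k+t$ is even.}
\end{cases}
\]
In both cases we projectivize a Spin vector bundle of rank divisible by four over a Spin manifold. So $Y$ is Spin. The orbit $\R P(\C_{m/2})$ has the given slice and generates $\pi_1(Y)=\Z_2$. Hence both Spin structures near this orbit extend over $Y$. All other finite isotropy groups have order less than $m$, because $|a_i-m/2|$ and $|m/2-2a_1|$ are less than $m/2$.

The group $S^1\times SO(2k)\times U(1)^t$ acts on $Y$. The copy of $\Z_m$ which acts trivially near the orbit acts trivially everywhere. So the structure group of the given stratum acts on $Y$. By Lemma~\ref{lem:ext}, the associated $Y$-bundle is a model whose $\Z_m$-stratum is the given one.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
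Let $x=[M]$. Suppose that the finite isotropy groups of $M$ have order at most $m$, where $m\geq2$. Then all weights are at most $m$. By the splitting principle for $\Lambda_*$, all fixed point data are bordant to split ones.

{\bf Step 1:} Consider split data in which $m$ has multiplicity at least two. There is also a smaller weight, since the action is effective. So the data can be written as in Construction~\ref{con:CP}, if necessary with one line of smaller weight in $E'$. We subtract the resulting models from $M$ and remove strata. Afterwards $m$ has multiplicity at most one at all fixed points.

{\bf Step 2:} Lift the data in which $m$ occurs to $y\in\bigoplus D_b$. The corresponding fixed point components have codimension two in $M^{\Z_m}$. Deleting their tubular neighborhoods from the components of $M^{\Z_m}$ which contain them shows that $\beta(y)=0$. By Lemma~\ref{lem:ker}, $y$ is a sum of elements $y'-\tau y'$, where $\tau$ is a permutation or changes two signs. For permutations these elements vanish when the splitting is forgotten.

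If $\tau$ conjugates $\ell_i$ and $\ell_j$, apply Construction~\ref{con:CP} to $y'$ with $E'=\ell_i\oplus\ell_j$. The two fixed submanifolds at which $m$ occurs are the poles of the $S^2$-bundle $P(\C\oplus L)$. The normal bundle of this $S^2$-bundle is split into line bundles. At the second pole the $i$-th and $j$-th of them have weights $b_i-m$ and $b_j-m$, so they have to be conjugated. The cylinder between the poles therefore shows that the data at the second pole is $-\tau y'$.

After subtracting these models and removing strata, the weight $m$ no longer occurs. The points with isotropy group $\Z_m$ now form a closed stratum.

{\bf Step 3:} Elements of $\image\beta$ are the $\Z_m$-strata of the sphere bundles $S(L\oplus\bigoplus\ell_i)$, and these are models. If $m>2$, the other generators of $\cL_m$ are realized by Construction~\ref{con:RP}. So we can subtract models and remove the $\Z_m$-stratum. Then we continue with $m-1$.

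For $m=2$ we use Lemma~\ref{lem:ker}(3) instead. It gives a manifold $M'$ whose $\Z_2$-stratum is annihilated by $v$. Removing the $\Z_2$-stratum from $M'\times\C P^1$ gives $S$.
\end{proof}

\section{Semi-free actions}\label{sec:sf}

The fixed point data of semi-free actions with $c$-structure form the free $\Lambda_*$-module
\[\cF=\bigoplus_{r\geq2\text{ even}}\Lambda_*(BU(r)).\]
For $(B,E)\in\cF$, the manifold $P(E)=S(E)/S^1$ inherits a Spin$^c$-structure whose determinant comes from $B$. This defines a $\Lambda_*$-linear map $\varepsilon:\cF\to\Lambda_*$. We say that $(B,E)$ has \emph{degree} $d$ if $\dim P(E)=2d$. For complex $B$ we use the structure with $K=\det(TB\oplus E)$.

For Spin fixed point data, give $P(E)$ a connection metric with small Fubini--Study fibers. It has positive scalar curvature and is unique up to isotopy. We obtain an $\Omega_*^{\mathrm{Spin}}$-linear map $\sigma$ to the bordism group $\Pos_*$ of Spin manifolds with psc-metrics.

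\begin{theorem}\label{thm:sf}
If $x\in\cF$ and $\varepsilon(x)$ is a torsion element, then $\sigma(\rho x)=0$.
\end{theorem}

We shall prove that $vx$ lies in the submodule
\[\cK=\{y\in\cF;\ \varepsilon(y)\text{ is torsion and }\sigma\partial(ay)=0\text{ for all }a\in\Lambda_*\}.\]
To begin with, we construct elements of $\cK$.

\begin{lemma}\label{lem:V}
Let $V$ be a compact semi-free Spin $S^1$-manifold of even type with an invariant psc-metric. Assume that the orbits in its boundary are free and of constant length. Then $\sigma$ maps the fixed point data of $V$ to the orbit space of the boundary, with its quotient metric.
\end{lemma}
\begin{proof}
The fixed point set has codimension at least four. By the equivariant form of \cite[Theorem $2'$]{Gajer}, as in \cite[Lemma 5.2]{W20}, the complement of a tubular neighborhood has an invariant psc-metric which is unchanged near the old boundary and is a connection metric with small round fibers on the new one. Multiply the quotient metric by $f^{2/(\dim V-2)}$, where $f$ is the length of the orbits. The result has positive scalar curvature by \cite[Theorem C]{BB}. On the boundary it is only rescaled.
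\end{proof}

\begin{lemma}\label{lem:rel}
The following elements lie in $\cK$. In (2) and (4) the $c$-structures are to be chosen suitably.
\begin{enumerate}
\item All data of rank two.
\item $(B,E)-(B,E\otimes L)$, for a line bundle $L$.
\item $(B,L_1\oplus L_2\oplus L_3\oplus L_4)$, for line bundles with $L_1L_2\cong L_3L_4$.
\item For complex $B$ and bundles $E_1,E_2,E_3$ of positive ranks of equal parity,
\[(P(E_1),\bar E_2\gamma\oplus E_3)+(P(E_2),E_1\gamma^{-1}\oplus E_3)-(P(E_3),E_1\gamma^{-1}\oplus E_2).\]
\item $\varepsilon(x)y-\varepsilon(y)x$, for even-dimensional $x,y\in\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operation $\partial(a\,\cdot\,)$ pulls bundles back to a new base. So it suffices to give bordisms which are compatible with such pullbacks.

In (1), $P(E)$ bounds a $D^3$-bundle with torpedo metrics on the fibers. In (2), the two projective bundles agree. In (5), both terms give the same bundle with fiber a product of two projective spaces. Both metrics are isotopic to one in which both factors are small.

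For (3), let $S^1$ act on the first coordinate of $\mathbb HP^2$. This action is semi-free. It fixes a point and a copy of $\mathbb HP^1$. A commuting three-torus acts on the tangent space $\C^4$ at the point as the group $\{t_1t_2=t_3t_4\}$. Apply Lemmas~\ref{lem:ext} and~\ref{lem:V} to the associated $\mathbb HP^2$-bundle, and use (1).

For (4), let $V=P(E_1\oplus E_2)\times_BD(E_3)$, where $S^1$ acts with weight one on $E_1$ and $E_3$. This semi-free manifold has a $c$-structure with $K=\det(TB\oplus E_1\oplus E_2\oplus E_3)$. Its fixed point data consists of the first two terms. Its boundary is the pullback of $P(E_1\gamma^{-1}\oplus E_2)\to P(E_3)$ to $S(E_3)$. Pull back a connection from $P(E_3)$, extend it invariantly to the bundle $V\to D(E_3)$, and shrink the fibers. Then Lemma~\ref{lem:V} applies.
\end{proof}

For even $r$ with $2\le r\le d+1$, let
\[y_{d,r}=(\C P^{d-r+1},\mathcal O(1)\oplus\C^{r-1})\in\cF.\]
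This element has degree $d$.

\begin{lemma}\label{lem:conj}
If $d$ is even and $y=y_{d,r}$, then $2\iota\partial y$ and $v\,\iota\partial y$ lie in $\cK$.
\end{lemma}
\begin{proof}
The class $\varepsilon(\iota\partial y)$ is torsion, being a Spin class of dimension $2d-2\equiv2\bmod4$.

Let $\psi$ denote conjugation of Spin$^c$-structures. It is multiplicative, and $\partial\psi=-\partial$ because it reverses the coorientation of the zero set. Complex conjugation is a fiber-preserving isometry of the simply connected manifold $P(E)$ belonging to $y$. It preserves the orientation since $d$ is even, and it pulls $K$ back to $\bar K$. Hence $\sigma\partial(ay)=\sigma\partial(a\,\psi y)=-\sigma\partial(\psi(a)y)$, that is,
\begin{equation}\label{eq:psi}
\sigma\partial\bigl((a+\psi a)y\bigr)=0\qquad\text{for all }a\in\Lambda_*.
\end{equation}
Taking $a=1$ gives $2\sigma\partial y=0$, and the first claim follows.

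Let $a=[A]$, and let $a_j\in\Lambda_*$ be the zero set of $K\otimes\mathcal O(j)$ in $A\times\C P^1$. Its determinant is $\mathcal O(2-j)$, so that $c_1^2=0$, and its Pontryagin and Stiefel--Whitney numbers are proportional to $j$. By (S1) we get $\iota\rho(a)=a_2=a_1+\psi a_1$. Now \eqref{eq:psi} shows that
\[\sigma\partial(av\,\iota\partial y)=\rho(a)\cdot\sigma\partial y=\sigma\partial(\iota\rho(a)\,y)=0.\qedhere\]
\end{proof}

Let $\mathfrak m\subset\Lambda_*$ be the ideal generated by $2$ and the classes of positive dimension. The next lemma bounds the number of generators of $\cF/\cK$.

\begin{lemma}\label{lem:laz}
The degree $d$ part of $\cF/(\cK+\mathfrak m\cF)$ is spanned by the $\iota\partial y_{d+1,r}$ if $d$ is odd. It has dimension at most one if $d\geq6$ is even.
\end{lemma}
\begin{proof}
We have $\cF/\mathfrak m\cF=\bigoplus_rH_*(BU(r);\F_2)$. So a linear form $\varphi$ on the space in question is a family of symmetric polynomials $\varphi_r\in\F_2[x_1,\dots,x_r]$ of degree $d-r+1$, for even $r$. We identify a bundle $E$ with its tuple of Chern roots. Integration over the fibers of $P(E)$ is given by
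\[\int_Ef(\gamma)=\sum_i\frac{f(x_i)}{\prod_{j\neq i}(x_i+x_j)},\qquad \int_E\gamma^{j}=h_{j-\operatorname{rank}E+1}(E),\]
where the $h_j$ are the complete symmetric polynomials. By Lemma~\ref{lem:rel}, $\varphi_2=0$, each $\varphi_r$ is invariant under the translation $x_i\mapsto x_i+t$, and
\begin{equation}\label{eq:tri}
\int_{E_1}\varphi(E_2+\gamma,E_3)+\int_{E_2}\varphi(E_1+\gamma,E_3)+\int_{E_3}\varphi(E_1+\gamma,E_2)=0.
\end{equation}
With ranks $(1,3,r-3)$, this expresses $\varphi_r$ by $\varphi_{r-2}$ and $\varphi_4$. Hence $\varphi_4$ determines $\varphi$.

For a multi-index $I$, let $c(I)$ be the coefficient of $x^I$ in $\varphi_{d+1-|I|}$. Zero entries and the order of the entries are irrelevant. For even $l\le d-1$ put
\[A_l=c(d-1-l)=\varphi(y_{d,l+2}),\]
so that $A_0=0$. Take $E_1=(0)$ in \eqref{eq:tri}, and let $E_3$ consist of $l+1$ zeros. This gives
\begin{equation}\label{eq:a}
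c(I,l)=c(I)+A_l\qquad\text{for even }l.
\end{equation}
The term linear in $t$ in the translation invariance gives, for every $r$-tuple $J$ with $|J|=d-r$,
\begin{equation}\label{eq:b}
\sum_{i:\ J_i\text{ even}}c(J+e_i)=0.
\end{equation}

{\bf Case 1:} Let $d$ be odd. The determinant of $y_{d+1,r}$ has odd degree, so $\varphi(\iota\partial y_{d+1,r})=A_{r-2}$. Assume that all $A_l$ vanish. We have to show that $\varphi=0$.

By \eqref{eq:a}, we need only consider those $I$ whose non-zero entries are odd. If there are no such entries, then $c(I)=A_{d-1}=0$. Otherwise their number is even, and so is the number of zeros. Lower one odd entry by one and apply \eqref{eq:b}. The contributions of the zeros of $I$ cancel, and we get $c(I)=0$.

{\bf Case 2:} Let $d=2e\geq6$. Apply \eqref{eq:b} to $(l,0,\dots,0)$ and to $(i,j,l,0,\dots,0)$, with $l$ even and $i,j$ odd. Together with \eqref{eq:a} this yields
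\[c(l+1)=A_l+c(1),\qquad c(i,j,l+1)=A_l+c(i,j,1).\]
The first equation implies $A_l+A_{d-2-l}=c(1)$.

A $4$-tuple $I$ with $|I|=d-3$ has one or three odd entries. Accordingly, $c(I)+\sum_iA_{2\lfloor I_i/2\rfloor}$ equals $c(1)$ or $c(1,1,1)$, and $\sum_i\lfloor I_i/2\rfloor$ equals $e-2$ or $e-3$. For $1\le j\le e-1$ set
\[b_j=A_{2j}+A_{2j-2}+c(1)+c(1,1,1),\qquad b(\gamma,x)=\sum_jb_jx^j\gamma^{e-j}.\]
Then $b_j=b_{e-j}$, and $c(I)=\kappa+\sum_i\sum_{1\le j\le I_i/2}b_j$ for a constant $\kappa$. In other words,
\begin{equation}\label{eq:phi4}
\varphi_4(E)=\int_E\Bigl(\kappa\gamma^d+\sum_{i=1}^4b(\gamma,x_i)^2\Bigr).
\end{equation}

Translate $E$ by $t$ in \eqref{eq:phi4}. For $l\geq1$ the coefficient of $t^{2l}$ vanishes. Let $i\geq1$ and $j\geq2$ satisfy $i+j+l=e$. In that coefficient, compare the monomials with exponents $(2i,0,2j-3,0)$ and $(2i-1,1,2j-3,0)$. Their coefficients differ by the coefficient of $x^i\gamma^jt^l$ in $b(\gamma+t,x+t)$, which is therefore zero.

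It follows that, for $i\geq1$ and $j\geq2$, the divided derivative of $b$ of order $i$ in $x$ and order $j$ in $\gamma$ is translation invariant. So it is a multiple of $(x+\gamma)^l$, where $l=e-i-j$. Comparing its two extreme coefficients, we find
\[\binom{i+l}{i}b_{i+l}=\binom{j+l}{j}b_i.\]
By the symmetry of $b$, this also holds for $i\geq2$, $j=1$, and for $i=j=1$. These equations say that $b$ is a symmetric $2$-cocycle:
\[b(x+t,\gamma)+b(x,t)=b(x,t+\gamma)+b(t,\gamma).\]
By Lazard's lemma \cite{Lazard}, the homogeneous symmetric $2$-cocycles of degree $e$ over $\F_2$ form a one-dimensional space.

It remains to show that $b=0$ forces $\kappa=0$. Otherwise $\varphi_4=h_f$, where $f=d-3\geq3$ is odd. Take $E_1=(x,0)$, $E_2=(y,0)$ and $E_3=(0,0)$ in \eqref{eq:tri}. The coefficients of $x^{f-2}y$ in the three terms are $\binom{f+1}2$, $\binom{f+1}2$ and $f$. Their sum is odd, a contradiction.
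\end{proof}

\begin{lemma}\label{lem:reg}
There are $z_d\in\cF$, for even $d\geq6$, such that $z_d$ spans the degree $d$ part of $\cF/(\cK+\mathfrak m\cF)$, and the classes $\zeta_d=\varepsilon(z_d)$ form a regular sequence in $\bar\Lambda$.
\end{lemma}
\begin{proof}
For even $d$, let $s_d$ be the sum of the $d$-th powers of the formal roots of the tangent bundle. It is a polynomial in the Pontryagin classes, and its characteristic number vanishes on products. Integration over the fiber gives
\[s_d[\varepsilon(y_{d,r})]=\binom{d-1}{r-2}-(r-1).\]

If $d$ is not a power of two, let $r-2$ be the least power of two missing from the binary expansion of $d-1$, and put $z_d=y_{d,r}$. Then $s_d[\zeta_d]$ is odd.

If $d\geq8$ is a power of two, put $z_d=y_{d,4}$. Then $s_d[\zeta_d]\equiv2\bmod4$. In this case $s_d\equiv w_2^d\bmod 2$, and $w_2(P(E))$ comes from the base. So $s_d$ is even on all of $\varepsilon(\cF)$.

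In both cases $z_d\notin\cK+\mathfrak m\cF$, and the first claim follows from Lemma~\ref{lem:laz}.

By (S2), the coefficient of $q_{d/2}$ in $\zeta_d$ is odd in the first case and even in the second. In the second case $s_{d/2}$ is congruent modulo two to an integral class from the base. Hence $s_{d/2}^2[\zeta_d]\equiv0\bmod4$, and the coefficient $\frac12(s_{d/2}^2-s_d)[\zeta_d]$ of $q_{d/4}^2$ is odd.

Fix $N\geq3$, and let $p$ be the largest power of two with $p\le N$. We claim that the $N+2$ elements
\[2,\ v,\ q_1,\ q_p,\ \zeta_6,\ \zeta_8,\ \dots,\ \zeta_{2N}\]
of $\Z_{(2)}[v,q_1,\dots,q_N]$ have only the origin in characteristic two as a common zero. At any other zero, let $q_i$ be the first non-vanishing coordinate. If $i$ is not a power of two, then $\zeta_{2i}=q_i$ at this point. If $i$ is a power of two, then $2\le i\le N/2$ and $\zeta_{4i}=q_i^2$. Both are impossible. So these elements form a homogeneous system of parameters in a Cohen--Macaulay ring, and every subsequence is regular.
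\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
By Lemma~\ref{lem:rel}(1) and (3), $\cF/\cK$ vanishes in degrees at most three. By Lemmas~\ref{lem:laz} and~\ref{lem:reg} and Nakayama's lemma, it is generated by $y=y_{4,4}$, by the $z_d$, and by the $\iota\partial y_{d,r}$ with $d$ even.

We first show that $vy\in\cK$. Let $L=\mathcal O(1)$. Comparing the numbers $c_1(E)^2$, $c_2(E)$ and $c_1(B)c_1(E)$ in unitary bordism, we find
\[(\C P^2,L\oplus\bar L\oplus\C^2)+(\C P^2,L\oplus L\oplus\C^2)\equiv4y_{5,4}-3vy\]
modulo multiples of $(\mathrm{pt},\C^4)$. So $3vy=4y_{5,4}$ in $\cF/\cK$, by Lemma~\ref{lem:rel}(3). The degree five part of $\cF/\cK$ is spanned by $vy$ and the $\iota\partial y_{6,r}$. The latter are annihilated by two, by Lemma~\ref{lem:conj}. Hence $3vy$ is an even multiple of $vy$, and $vy=0$ in $\cF/\cK$.

Using Lemma~\ref{lem:conj} again, we can now write $x=x'+\sum a_dz_d$ with $vx'\in\cK$. Since $\bar\Lambda$ is a domain, $\varepsilon(x')$ is torsion. So $\sum a_d\zeta_d=0$ in $\bar\Lambda$. The relations among the members of a regular sequence are generated by the Koszul relations. Therefore $\sum a_dz_d$ is a linear combination of elements $\zeta_dz_{d'}-\zeta_{d'}z_d$ and of elements $az_d$ with $a$ torsion. The former lie in $\cK$ by Lemma~\ref{lem:rel}(5). The latter are annihilated by $v$, by (S1). Thus $vx\in\cK$, and $\sigma(\rho x)=\sigma\partial(vx)=0$.
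\end{proof}

\section{Invariant metrics of positive scalar curvature}\label{sec:psc}

From now on bordism groups are no longer localized. Let $\cP_n\subset\Omega_n^{\ev}$ be the subgroup of classes which have a representative with an invariant psc-metric. We use two further results from \cite{W20}.

\begin{itemize}
\item[(W1)] A manifold $M$ as in Theorem~\ref{thm:W} has an invariant psc-metric if and only if $[M]\in\cP_n$ \cite[Corollaries 5.10 and 6.2]{W20}. Note here that actions of even type have no fixed point components of codimension two.
\item[(W2)] There is a homomorphism from $\Omega_n^{\ev}$ to Stolz's group $R_{n-1}$ of Spin manifolds with psc-boundary, which vanishes on $\cP_n$ and sends a free $S^1$-manifold to its orbit space \cite[Section 7]{W20}. Its composition with the index of the Dirac operator is $\hat A_{S^1}$.
\end{itemize}

Composing instead with the real index $R_{n-1}\to KO_{n-1}$ (see \cite{RS}) gives
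\[\alpha_{S^1}:\Omega_n^{\ev}\to KO_{n-1}.\]
If $\hat A_{S^1}(M)=0$, then $\alpha_{S^1}(M)$ is torsion, and so $2\alpha_{S^1}(M)=0$.

Below, $S^1$ carries the Spin structure to which its action on itself lifts.

\begin{lemma}\label{lem:free}
Let $S$ be a closed semi-free Spin $S^1$-manifold of even type and dimension $n\geq6$. If $\sigma$ vanishes on its fixed point data, then $[S]-[N\times S^1]\in\cP_n$ for some closed Spin manifold $N$.
\end{lemma}
\begin{proof}
Let $E$ be the normal bundle of the fixed point set, and let $X$ be the orbit space of the complement of its open disc bundle. By assumption, the boundary $P(E)$ of $X$ also bounds a Spin manifold $Y$ over which its psc-metric extends. Put $N=X\cup(-Y)$ and subtract $N\times S^1$ from $S$. Then $X$ is Spin bordant to $Y$ relative to the boundary.

By surgeries on $0$- and $1$-spheres in the interior we make $X$ connected and simply connected. The circle bundle over $X$ extends over their traces, so $[S]$ does not change. Since $\dim X\geq5$, the argument of \cite{GL} shows that $X$ arises from $Y$ by interior surgeries of codimension at least three. Hence the metric on $P(E)$ extends to a psc-metric on $X$.

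A connection metric with short fibers on the circle bundle over $X$ has positive scalar curvature. We take the standard connection over the boundary. Lengthening the circles there gives an isotopy of invariant psc-metrics on $S(E)$, which ends at a metric with small round fibers. This metric extends over $D(E)$ with torpedo fibers. Inserting the isotopy on a long collar completes the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The connected sum of two copies of $M$ represents $2[M]$ and has simply connected maximal stratum. By (W1), statement (2) is equivalent to $2[M]\in\cP_n$. By (W2), this implies (1).

Assume (1). Apply Theorem~\ref{thm:red} to $\iota[M]$, and let $vx$ be the fixed point data of the resulting semi-free manifold $S$. Since $S$ is closed, $v\varepsilon(x)=0$. So $\varepsilon(x)$ is torsion by (S2). The class $\partial[S]$ has a semi-free representative with fixed point data $\rho x$, and $\sigma(\rho x)$ vanishes two-locally by Theorem~\ref{thm:sf}. Together with \eqref{eq:two} and Lemma~\ref{lem:free}, this gives an odd integer $q$ and a closed Spin manifold $N$ such that
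\[2q[M]-[N\times S^1]\in\cP_n.\]
Hence $\alpha(N)=2q\,\alpha_{S^1}(M)=0$. By \cite{Stolz}, $N$ is Spin bordant to a manifold with a psc-metric. So $2q[M]\in\cP_n$. By Theorem~\ref{thm:W}, we also have $2^k[M]\in\cP_n$ for some $k$. As $q$ is odd, it follows that $2[M]\in\cP_n$.

Finally, let $n\geq10$ with $n\equiv2,3\bmod8$. Choose a homotopy sphere $\Sigma^{n-1}$ with $\alpha(\Sigma)\neq0$; see \cite{Hitchin}. Let $M$ be the circle bundle over $\Sigma\#(S^2\times S^{n-3})$ whose Euler class is a generator. Then $M$ is simply connected and Spin, the action is free and of even type, and $\hat A_{S^1}(M)=0$ for dimension reasons. The orbit space has no psc-metric \cite{Hitchin}. So $M$ has no invariant psc-metric, by \cite[Theorem C]{BB}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} D.~W. Anderson, E.~H. Brown, Jr., and F.~P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. (2) \textbf{86} (1967), 271--298.

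\bibitem{BB} L.~B\'erard Bergery, \emph{Scalar curvature and isometry group}, Spectra of Riemannian Manifolds, Kaigai Publications, Tokyo, 1983, pp.~9--28.

\bibitem{CF} P.~E. Conner and E.~E. Floyd, \emph{Torsion in SU-bordism}, Mem. Amer. Math. Soc. \textbf{60} (1966).

\bibitem{DY} A.~Debray and M.~Yu, \emph{Adams spectral sequences for non-vector-bundle Thom spectra}, arXiv:2305.01678.

\bibitem{Gajer} P.~Gajer, \emph{Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. \textbf{5} (1987), 179--191.

\bibitem{GL} M.~Gromov and H.~B. Lawson, Jr., \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. (2) \textbf{111} (1980), 423--434.

\bibitem{Hanke} B.~Hanke, \emph{Positive scalar curvature with symmetry}, J. Reine Angew. Math. \textbf{614} (2008), 73--115.

\bibitem{HJ} F.~Hebestreit and M.~Joachim, \emph{Twisted Spin cobordism and positive scalar curvature}, J. Topol. \textbf{13} (2020), arXiv:1311.3164.

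\bibitem{Hitchin} N.~Hitchin, \emph{Harmonic spinors}, Advances in Math. \textbf{14} (1974), 1--55.

\bibitem{HN} Y.~I. Holla and N.~Nitsure, \emph{Characteristic classes for $GO(2n,\C)$}, arXiv:math/0003147.

\bibitem{KY} C.~Kosniowski and M.~Yahia, \emph{Unitary bordism of circle actions}, Proc. Edinburgh Math. Soc. (2) \textbf{26} (1983), 97--105.

\bibitem{Lazard} M.~Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France \textbf{83} (1955), 251--274.

\bibitem{Lott} J.~Lott, \emph{Signatures and higher signatures of $S^1$-quotients}, Math. Ann. \textbf{316} (2000), 617--657.

\bibitem{Margolis} H.~R. Margolis, \emph{Eilenberg--Mac Lane spectra}, Proc. Amer. Math. Soc. \textbf{43} (1974), 409--415.

\bibitem{RS} J.~Rosenberg and S.~Stolz, \emph{Metrics of positive scalar curvature and connections with surgery}, Surveys on surgery theory, Vol.~2, Ann. of Math. Stud., vol.~149, Princeton Univ. Press, 2001, pp.~353--386.

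\bibitem{Saihi} I.~Saihi, \emph{Bordisme de $S^1$-fibr\'es vectoriels munis de structures suppl\'ementaires}, Manuscripta Math. \textbf{105} (2001), 175--199.

\bibitem{Stolz} S.~Stolz, \emph{Simply connected manifolds of positive scalar curvature}, Ann. of Math. (2) \textbf{136} (1992), 511--540.

\bibitem{Stong} R.~E. Stong, \emph{Notes on cobordism theory}, Princeton Univ. Press, 1968.

\bibitem{W16} M.~Wiemeler, \emph{Circle actions and scalar curvature}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2939--2966.

\bibitem{W20} M.~Wiemeler, \emph{$S^1$-equivariant bordism, invariant metrics of positive scalar curvature, and rigidity of elliptic genera}, J. Topol. Anal. \textbf{12} (2020), no.~4, arXiv:1506.04073.

\end{thebibliography}
\end{document}
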